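\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}
\usepackage[utf8]{inputenc}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\cd}{{\cc^2}}
\newcommand{\la}{\lambda}
\newcommand{\lo}{{\lambda_0}}
\newcommand{\La}{\Lambda}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title[A short proof of the Berger--Dujardin theorem]{A short proof of the Berger--Dujardin stability theorem for polynomial automorphisms of $\cd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger and Dujardin proved that in a weakly stable family of polynomial automorphisms of $\cd$, regular points move holomorphically, never collide, and stay regular. We give a short proof of this theorem. Like the original one, it starts from the holomorphic motion of unstable manifolds constructed by Dujardin and Lyubich. The geometric estimates are replaced by one normal family argument and the theorems of Rouch\'e and Hurwitz. The same method shows directly that weak stability preserves uniform hyperbolicity on $J^*$.
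\end{abstract}

\maketitle

\section{Introduction}

Consider a holomorphic family $(f_\la)_{\la\in\La}$ of polynomial automorphisms of $\cd$ of dynamical degree $d\geq 2$, over a connected complex manifold $\La$. Dujardin and Lyubich \cite{dl} call it \emph{weakly stable} when no periodic point changes type. The graphs of the saddle points then form a normal family, and their limits sweep out the sets $J^*_\la$, where $J^*$ is the closure of the set of saddles. This is the \emph{branched holomorphic motion} of $J^*$. In one variable the Hurwitz theorem would forbid two such limits to cross \cite{lyubich, mss}. In $\cd$ that argument is not available.

Berger and Dujardin \cite{bd} excluded crossings on a large part of $J^*$. Roughly speaking, they call a point \emph{regular} if it is a limit of saddles whose stable and unstable manifolds have a definite size and converge to two different curves (see \S\ref{subs:def}). The set $\mathcal R$ of regular points has full mass for every hyperbolic invariant measure. Their main theorem is the following, where $K_\la$ is the set of points with bounded orbit under $f_\la$.

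\begin{theo}[Berger--Dujardin]\label{theo:regular}
Let $(f_\la)_{\la\in\La}$ be a weakly stable substantial family of polynomial automorphisms of $\cd$ of dynamical degree $d\geq2$, with $\La$ simply connected. If $p_0$ is a regular point of $f_\lo$, there is exactly one holomorphic map $p:\La\to\cd$ such that $p(\lo)=p_0$ and $p(\la)\in K_\la$ for all $\la$. It belongs to the branched motion of $J^*$, and $p(\la)$ is regular for every $\la$. The resulting maps $\mathcal R_\lo\to\mathcal R_\la$ are homeomorphisms conjugating $f_\lo$ to $f_\la$.
\end{theo}

Substantiality is a non-resonance condition, recalled in \S\ref{subs:families}, which holds for all dissipative families. Simple connectivity only rules out monodromy: in \cite{bd} the parameter space is taken to be a disk, and for a general $\La$ one applies the theorem to the universal cover. The second theorem of \cite{bd} concerns hyperbolic components.

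\begin{theo}[Berger--Dujardin]\label{theo:hyp}
In a weakly stable substantial family, if one map $f_\lo$ is uniformly hyperbolic on $J^*_\lo$, then every $f_\la$ is uniformly hyperbolic on $J^*_\la$.
\end{theo}

The purpose of this paper is to give short proofs of both results. We also recover the one-sided version of Theorem \ref{theo:regular} and the persistence of transversality \cite[Thm 4.8, Cor. 4.9]{bd}.\footnote{Statements of \cite{bd} are numbered as in the arXiv version of September 2014. They are cited for credit only: none of them is used in the proofs.}

\medskip

The proof in \cite{bd}, which to our knowledge is the only one in the literature, treats invariant manifolds as subvarieties. It bounds their areas throughout the family, and shows by quantitative estimates that their size persists for nearby parameters. Limits are taken with Bishop's theorem. Collisions are excluded by means of heteroclinic intersections supplied by the theory of \cite{bls}. The limits are shown to be smooth by a multiplicity count and a theorem of Milnor on the genus of the link of a singularity. Theorem \ref{theo:hyp} is then deduced from a hyperbolicity criterion of Bedford and Smillie \cite{bs8}, later reproved and extended in \cite{bedford dujardin}.

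None of these steps is needed here. We pass to the limit once, over a whole disk of parameters, in the parameterizations of the unstable manifolds \emph{together with} the holomorphic motions that they carry. The limit parameterization may a priori be ramified, but this does not matter for uniqueness. Indeed, the trajectories of escaping points are barriers which no continuation can cross, so the one-variable Hurwitz theorem applies. Ramification is excluded afterwards. Rouch\'e's theorem, applied to a divided difference, shows that it would force two distinct continuations to collide. For Theorem \ref{theo:hyp} it is enough to apply the Harnack inequality to a determinant.

Several ideas are borrowed. The bound on the parameterizations, which combines the Koebe theorem, a normalization of the motion and the Harnack inequality, comes from \cite[Lemmas 2.3 and 3.6, Prop. 3.7]{bd}. From the same paper we take the notion of an exposed point, the joint use of persistence of intersections and the Hurwitz theorem, and the idea of carrying a double point back to the initial parameter \cite[Lemma 4.16]{bd}. Normal families of unstable parameterizations were studied in \cite{bs8}. The divided difference is the classical device for detecting double points; it takes the place of \cite[Prop. 2.6]{bd} (see also \cite{lyubich peters}).

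\medskip

Section \ref{sec:prel} states what is needed from \cite{dl} and proves two lemmas on zeros of holomorphic maps. The limit is constructed in \S\ref{sec:limit}. Theorem \ref{theo:regular} is proved in \S\ref{sec:regular}, and Theorem \ref{theo:hyp} in \S\ref{sec:hyp}. We write $\dd_r$ for the disk of radius $r$ about $0$ in $\cc$, and $\dd=\dd_1$.

\section{Preliminaries}\label{sec:prel}

\subsection{Weakly stable families}\label{subs:families}
As in \cite{dl, bd}, we choose coordinates in which the $f_\la$ are compositions of H\'enon maps. Let $K^+_\la$ and $K^-_\la$ be the sets of points with bounded forward and backward orbits, so that $K_\la=K^+_\la\cap K^-_\la$. The Green functions $G^\pm_\la=\lim d^{-n}\log^+\norm{f_\la^{\pm n}}$ have the following standard properties \cite{bs1}.
\begin{itemize}
\item[(G1)] $G^\pm_\la(x)$ is continuous in $(\la,x)$, vanishes exactly when $x\in K^\pm_\la$, and is pluriharmonic in $(\la,x)$ where it is positive.
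\item[(G2)] $\max(G^+_\la(x),G^-_\la(x))\to\infty$ as $\norm{x}\to\infty$, locally uniformly in $\la$.
\end{itemize}

A \emph{section} is a holomorphic map $q:\La\to\cd$ such that $q(\la)\in K_\la$ for every $\la$. By (G2), sections are locally uniformly bounded. Hence they form a compact family, which is invariant under $q(\la)\mapsto f_\la^{\pm1}(q(\la))$. A \emph{moving saddle} is a section whose values are saddle periodic points of a fixed period.

An \emph{unstable parameterization} of a saddle $p$ is an injective holomorphic immersion $\psi:\cc\to\cd$ with $\psi(0)=p$ and $\psi(\cc)=W^u(p)$. It is unique up to a linear change of variable, and takes its values in $K^-$. For a moving saddle over a disk or a ball, any unstable parameterization at $\lo$ extends to a family $\psi(\la,z)$ of unstable parameterizations which is holomorphic in $(\la,z)$.

A \emph{holomorphic motion of $\cc$}, based at $\lo$, is a family of injections $h_\la:\cc\to\cc$ which is holomorphic in $\la$ and satisfies $h_\lo=\mathrm{id}$. By the $\la$-lemma \cite{mss, bers royden}, the $h_\la$ are quasiconformal with locally bounded dilatation, and $H(\la,z)=(\la,h_\la(z))$ is a homeomorphism of $\La\times\cc$. Consequently, any sequence of motions fixing $0$ and $1$ has a subsequence converging to a holomorphic motion, in the sense that $H_n\to H$ and $H_n^{-1}\to H^{-1}$ locally uniformly.

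A family is \emph{substantial} \cite{dl} if it is dissipative, or if the multipliers $\alpha_1,\alpha_2$ of a periodic point never satisfy a persistent relation $\alpha_1^a\alpha_2^b=c$ with $\abs{c}=1$ (see \cite[Remark 2.3]{cantat dujardin} for a discussion). Weak stability and substantiality enter our proofs only through the next theorem, which is also the starting point of \cite{bd}.

\begin{thm}[Dujardin--Lyubich {\cite[Thm 4.2, Prop. 5.2, Lemma 5.10]{dl}}]\label{thm:dl}
In a weakly stable substantial family, every parameter has a neighborhood $U$, biholomorphic to a ball, with the following property. For $\lo\in U$, each saddle of $f_\lo$ extends to a moving saddle over $U$. If $\psi$ is a holomorphic family of unstable parameterizations of this saddle, there is a holomorphic motion $h$ of $\cc$ over $U$, based at $\lo$ and fixing $0$, such that
\[
\psi(\la,h_\la(z))\in K^+_\la \iff \psi(\lo,z)\in K^+_\lo \qquad (\la\in U,\ z\in\cc).
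\]
The same holds for stable parameterizations, with $K^-$ in place of $K^+$.
\end{thm}

Call a holomorphic disk in $\La$ \emph{small} if it lies in such a neighborhood $U$. Any two parameters are joined by a finite chain of small disks. \emph{Unless otherwise stated, we assume from now on that $\La$ is itself a small disk.} We work with unstable manifolds; exchanging $f$ and $f^{-1}$ gives the stable version of each statement.

\subsection{Zeros of holomorphic maps}

\begin{lem}\label{lem:rouche}
Let $\Omega\subset\cd$ be open, and let $F_n:\Omega\to\cd$ be holomorphic maps without isolated zeros, converging locally uniformly to $F$. If $F(x)=0$, there is a non-constant holomorphic map $\gamma:\dd\to\Omega$ with $\gamma(0)=x$ and $F\circ\gamma\equiv0$.
\end{lem}

\begin{proof}
Suppose that $x$ is the only zero of $F$ in a closed ball $B$ centered at $x$. For large $n$ we have $\norm{F_n-F}<\norm{F}$ on $\partial B$. By Rouch\'e's theorem in two variables \cite[\S 10]{chirka}, the zero set of $F_n$ in $B$ is finite and non-empty, contrary to the hypothesis. So the analytic set $F^{-1}(0)$ contains a curve through $x$, and we take for $\gamma$ a Puiseux parameterization of one of its branches.
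\end{proof}

The next lemma is a variant of \cite[Lemma 4.11]{bd}. It does not require weak stability.

\begin{lem}\label{lem:section}
Let $\psi$ be a holomorphic family of unstable parameterizations of a moving saddle $p$, and let $q$ be a section. Then $(\la,z)\mapsto\psi(\la,z)-q(\la)$ has no isolated zero.
\end{lem}

\begin{proof}
Passing to an iterate, we may assume that $p$ is fixed. Suppose that $\psi(\la_1,z_1)=q(\la_1)$. The sections $q_k(\la)=f_\la^{-k}(q(\la))$ are equicontinuous, and $q_k(\la_1)\to p(\la_1)$. Given $\varepsilon>0$, there is therefore $k_0$ such that $\norm{q_k(\la)-p(\la)}<\varepsilon$ for all $k\geq k_0$ and all $\la$ in a neighborhood of $\la_1$. If $\varepsilon$ is small, the unstable manifold theorem with parameters gives $q_{k_0}(\la)\in\psi(\la,\dd)$ for $\la$ near $\la_1$. Applying $f_\la^{k_0}$, we get $q(\la)=\psi(\la,z(\la))$ with $z(\la)$ bounded. Since $\psi(\la_1,\cdot)$ is injective, $z(\la)\to z_1$ as $\la\to\la_1$. Thus the zero $(\la_1,z_1)$ is not isolated.
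\end{proof}

\section{Limits of (un)stable parameterizations}\label{sec:limit}

\subsection{Size of unstable manifolds}
Following \cite{bd}, we say that a curve $V$ has \emph{size $r$ at $p$} if some neighborhood of $p$ in $V$ is a graph of slope at most $1$ over the disk of radius $r$ centered at $p$ in the tangent line.

\begin{lem}\label{lem:koebe}
Suppose that $W^u(p)$ has size $r$ at the saddle $p$, and let $\psi$ be an unstable parameterization with $\norm{\psi'(0)}=r/4$. Then $\psi(\dd)$ is contained in the corresponding graph, hence in the ball $B(p,2r)$.
\end{lem}

\begin{proof}
Let $\gamma:\dd_r\to W^u(p)$ be the graph map, so that $\gamma(0)=p$ and $\norm{\gamma'(0)}=1$. The function $\psi^{-1}\circ\gamma$ is univalent on $\dd_r$ and fixes $0$, where its derivative has modulus $4/r$. By the Koebe one-quarter theorem its image contains $\dd$.
\end{proof}

\subsection{Passing to the limit in a family}
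Fix $\lo\in\La$. We say that a holomorphic family $\psi$ of unstable parameterizations is \emph{normalized} if the motion in Theorem \ref{thm:dl} can be chosen to fix $1$ as well as $0$. Every unstable parameterization at $\lo$ extends to a normalized family: given any extension $\psi$, with motion $h$, replace $\psi(\la,z)$ by $\psi(\la,h_\la(1)z)$ and $h_\la$ by $h_\la/h_\la(1)$.

\begin{prop}\label{prop:limit}
Let $\psi_n$ be normalized families of unstable parameterizations of moving saddles, such that the maps $\psi_n(\lo,\cdot)$ are uniformly bounded on $\dd$. After extraction of a subsequence, there is a holomorphic motion $h$ of $\cc$, based at $\lo$ and fixing $0$, with the following properties.
\begin{itemize}
\item[(i)] The maps $\psi_n$ converge locally uniformly to a holomorphic map $\Phi$ on the open neighborhood
$\Omega=\set{(\la,h_\la(a)),\ \la\in\La,\ a\in\dd}$
of $\La\times\set{0}$.
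\item[(ii)] For $a\in\dd$, put $q_a(\la)=\Phi(\la,h_\la(a))$. Then either $q_a$ is a section, or $q_a(\la)\notin K_\la$ for every $\la$.
\end{itemize}
\end{prop}

\begin{proof}
The motions $h_n$ associated with the $\psi_n$ fix $0$ and $1$, so we may assume that they converge to a motion $h$. For $a\in\dd$, consider
\[
u_{n,a}(\la)=G^+_\la\big(\psi_n(\la,h_{n,\la}(a))\big).
\]
By Theorem \ref{thm:dl} this function is identically zero or everywhere positive, so it is harmonic by (G1). Its value at $\lo$ is bounded independently of $n$ and $a$. By the Harnack inequality, it is bounded independently of $n$ and $a$ on each compact set $L\subset\La$. As $G^-$ vanishes on unstable manifolds, (G2) shows that $\psi_n$ is bounded on $H_n(L\times\dd)$, independently of $n$. Since $H_n^{-1}\to H^{-1}$, every compact subset of $\Omega$ is contained in $H_n(L\times\dd)$ for some fixed $L$ and all large $n$. Montel's theorem now gives (i).

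In the limit, $G^-_\la(q_a(\la))=0$, while $G^+_\la(q_a(\la))=\lim u_{n,a}(\la)$ is a non-negative harmonic function of $\la$. It vanishes everywhere or nowhere, which is (ii).
\end{proof}

\section{Continuation of regular points}\label{sec:regular}

\subsection{Definitions and statement}\label{subs:def}
In this subsection, up to Theorem \ref{thm:one sided}, we consider a single map $f$. The two definitions are those of \cite[\S4.1]{bd}.

\begin{defi}
A point $p$ is \emph{u-regular} if, for some $r>0$, it is the limit of a sequence of saddles $p_n$ such that $W^u(p_n)$ has size $r$ at $p_n$. The notion of an \emph{s-regular} point is symmetric.
\end{defi}

By an \emph{unstable disk at $p$} we mean an injective holomorphic immersion $\varphi:\dd\to\cd$, with $\varphi(0)=p$, which is a uniform limit on $\dd$ of unstable parameterizations of saddles. Its image lies in $K^-$. \emph{Stable disks} are defined in the same way.

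\begin{prop}\label{prop:disk}
A point $p$ is u-regular if and only if there is an unstable disk at $p$. All unstable disks at $p$ define the same germ of curve at $p$.
\end{prop}

\begin{proof}
If $p$ is u-regular, Lemma \ref{lem:koebe} gives parameterizations which are uniformly bounded on $\dd$ and satisfy $\norm{\psi_n'(0)}=r/4$. A subsequence converges to a map with non-zero derivative at $0$, and rescaling the variable yields an unstable disk. Conversely, if $\psi_n$ tends to an unstable disk, the convergence is $C^1$ near $0$. By the inverse function theorem, the curves $\psi_n(\cc)$ then have a common size at $\psi_n(0)$ for large $n$.

Let $\varphi=\lim\psi_n$ and $\tilde\varphi=\lim\tilde\psi_n$ be unstable disks at $p$. Two unstable manifolds are disjoint or equal, so the zero set of $\psi_n(z)-\tilde\psi_n(w)$ is empty or a line. By Lemma \ref{lem:rouche}, $\varphi(z)-\tilde\varphi(w)$ vanishes on a curve through $(0,0)$. Hence the two germs coincide.
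\end{proof}

This germ is denoted by $W^u_\loc(p)$. By Lemma \ref{lem:koebe} it is the germ of the limit of the graphs of size $r$, so it is the local unstable manifold of \cite{bd}. The germ $W^s_\loc(p)$ is defined likewise at s-regular points.

\begin{defi}
A point $p$ is \emph{regular} if it is u-regular and s-regular, and $W^u_\loc(p)\neq W^s_\loc(p)$. A u-regular point $p$ is \emph{u-exposed} if the germ $W^u_\loc(p)$ is not contained in $K$. The notion of an \emph{s-exposed} point is symmetric.
\end{defi}

Since $f^{\pm1}$ maps (un)stable disks to (un)stable disks, the set $\mathcal R$ of regular points is invariant.

\begin{prop}\label{prop:exposed}
A point which is u-regular and s-regular is regular if and only if it is u-exposed, and also if and only if it is s-exposed.
\end{prop}

\begin{proof}
If the two germs coincide, they lie in $K^-\cap K^+=K$. Conversely, suppose that $W^u_\loc(p)\subset K$. After rescaling, an unstable disk $\varphi^u$ at $p$ takes its values in $K$, so it is a section of the \emph{constant} family $(f)_{\la\in\dd}$. Let $\varphi^s=\lim\psi^s_n$ be a stable disk at $p$. By the stable version of Lemma \ref{lem:section}, $\psi^s_n(z)-\varphi^u(\la)$ has no isolated zero. By Lemma \ref{lem:rouche}, $\varphi^s(z)-\varphi^u(\la)$ vanishes on a curve through $(0,0)$, so the germs coincide. The other equivalence is symmetric.
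\end{proof}

Theorem \ref{theo:regular} will follow from its one-sided version.

\begin{thm}\label{thm:one sided}
Let $p_0$ be u-regular and u-exposed for $f_\lo$. There is a section $p$ with $p(\lo)=p_0$ which meets no other section. Moreover $p(\la)$ is u-regular and u-exposed for every $\la\in\La$.
\end{thm}

\subsection{Proofs of Theorems \ref{thm:one sided} and \ref{theo:regular}}

\begin{proof}[Proof of Theorem \ref{thm:one sided}]
Let $\varphi$ be an unstable disk at $p_0$. Extend the parameterizations converging to $\varphi$ to normalized families $\psi_n$, and apply Proposition \ref{prop:limit}. We obtain $h$, $\Phi$ and the maps $q_a$, with $q_a(\lo)=\varphi(a)$. Put
\[
E=\set{a\in\dd,\ \varphi(a)\in K_\lo},
\]
and let $\partial E\subset E$ be the boundary of $E$ in $\dd$. For $a\in E$ the map $q_a$ is a section, and for $a\notin E$ it avoids $K_\la$ at every parameter. The point $p_0$ being u-exposed, $0\in\partial E$. We set $p=q_0$.

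Note that $0$ is not isolated in $\partial E$. Otherwise a punctured disk about $0$ would be disjoint from $E$. The continuous function $G^+_\lo\circ\varphi$ would be positive and harmonic there, hence harmonic across its zero at the origin, against the minimum principle.

\medskip

\noindent{\bf Step 1.} If $a\in\partial E$, then $q_a$ meets no other section.

\smallskip

Let $q$ be a section with $q(\la_1)=q_a(\la_1)$. The maps $\psi_n(\la,z)-q(\la)$ have no isolated zeros, by Lemma \ref{lem:section}, and their limit vanishes at $(\la_1,h_{\la_1}(a))$. Lemma \ref{lem:rouche} provides a non-constant holomorphic map $t\mapsto(\la(t),z(t))$ from $\dd$ to $\Omega$, taking this value at $t=0$, such that
\begin{equation}\label{eq:curve}
\Phi(\la(t),z(t))=q(\la(t))\in K_{\la(t)}.
\end{equation}
Choose $a_k\in\dd\setminus E$ tending to $a$. Since $q_{a_k}(\la)$ is never in $K_\la$, the functions $z(t)-h_{\la(t)}(a_k)$ have no zeros. They converge locally uniformly to $z(t)-h_{\la(t)}(a)$, which vanishes at $t=0$. By the Hurwitz theorem,
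\begin{equation}\label{eq:hurwitz}
z(t)\equiv h_{\la(t)}(a).
\end{equation}
It follows that $\la(t)$ is not constant, and that $q(\la(t))=q_a(\la(t))$. Hence $q=q_a$.

\medskip

\noindent{\bf Step 2.} For every $\la_1\in\La$, the point $p(\la_1)$ is u-regular and u-exposed.

\smallskip

Let $\varphi_1=\Phi(\la_1,\cdot)$, considered on a disk $\dd_\delta\subset h_{\la_1}(\dd)$. We have $\varphi_1(0)=p(\la_1)\in K_{\la_1}$. On the other hand $\varphi_1(h_{\la_1}(a))\notin K_{\la_1}$ for $a\notin E$, and such $a$ accumulate at $0$. So $\varphi_1$ maps no neighborhood of $0$ into $K_{\la_1}$; in particular it is not constant. It remains to prove that $\varphi_1'(0)\neq0$, for then a rescaling of $\varphi_1$ is an unstable disk at $p(\la_1)$, and Proposition \ref{prop:disk} applies.

Consider the holomorphic maps from $\dd_\delta\times\dd_\delta$ to $\cd$ defined by
\[
Q_n(z,w)=\frac{\psi_n(\la_1,z)-\psi_n(\la_1,w)}{z-w},\qquad Q(z,w)=\frac{\varphi_1(z)-\varphi_1(w)}{z-w},
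\]
and by the derivatives on the diagonal. Then $Q_n\to Q$ locally uniformly, and $Q_n$ has no zeros because $\psi_n(\la_1,\cdot)$ is an injective immersion.

Suppose that $\varphi_1'(0)=0$, that is, $Q(0,0)=0$. By Lemma \ref{lem:rouche}, $Q$ vanishes along a non-constant holomorphic map $t\mapsto(z(t),w(t))$ through $(0,0)$. We cannot have $z(t)\equiv0$, since then $\varphi_1(w(t))\equiv\varphi_1(0)$ and $\varphi_1$ would be constant. So the values of $z(t)$ cover a neighborhood of $0$.

Take $a\in\partial E\setminus\set{0}$ so close to $0$ that $h_{\la_1}(a)=z(t)$ for some $t$, and $\varphi_1'(z(t))\neq0$. From $Q(z(t),w(t))=0$ we get $w(t)\neq z(t)$ and $\varphi_1(w(t))=\varphi_1(z(t))$. Writing $w(t)=h_{\la_1}(b)$ with $b\in\dd$, this means that
\[
b\neq a\quad\text{and}\quad q_b(\la_1)=q_a(\la_1)\in K_{\la_1}.
\]
By Proposition \ref{prop:limit}(ii), $q_b$ is a section, so $q_b=q_a$ by Step 1. At the parameter $\lo$ this reads $\varphi(b)=\varphi(a)$, which contradicts the injectivity of $\varphi$.
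\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:regular}]
Assume first that $\La$ is a small disk. By Proposition \ref{prop:exposed}, Theorem \ref{thm:one sided} and its stable version both apply to $p_0$. By uniqueness they produce the same section $p$. Each $p(\la)$ is then u-regular, s-regular and u-exposed, hence regular.

Now let $\La$ be any simply connected manifold. Choose saddles of $f_\lo$ tending to $p_0$. They extend to moving saddles over $\La$, and a subsequence converges to a section $p$ through $p_0$. By construction $p$ belongs to the branched motion of $J^*$. Applying the first case along chains of small disks, we see that $p(\la)$ is regular for every $\la$. A section which meets $p$ at a parameter $\la_1$ agrees with $p$ on every small disk through $\la_1$, hence near $\la_1$, hence on $\La$.

The assignment $p(\lo)\mapsto p(\la)$ is thus a map $\mathcal R_\lo\to\mathcal R_\la$, and exchanging $\lo$ and $\la$ gives its inverse. It conjugates $f_\lo$ to $f_\la$, because the image of a section under the dynamics is a section. Finally, let $x_k\to x$ in $\mathcal R_\lo$. Every cluster value of the sections through the $x_k$ is a section through $x$, and there is only one of these. So the map is continuous, and by symmetry it is a homeomorphism.
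\end{proof}

\begin{rmk}
In Step 2, regularity at $\la_1$ is witnessed by the continuations of a subsequence of the saddles used at $\lo$. Theorem \ref{theo:regular} therefore also holds if the definition of a regular point requires the same saddles in both directions, as in the introduction of \cite{bd}.
\end{rmk}

\begin{rmk}
Along the continuation $p$ of a regular point, the intersection multiplicity $m(\la)$ of $W^u_\loc(p(\la))$ and $W^s_\loc(p(\la))$ is constant. In particular transversality persists. Indeed, let $\Phi^u$ and $\Phi^s$ be the two limit maps, and put $F(\la,z,w)=\Phi^u(\la,z)-\Phi^s(\la,w)$. Along any holomorphic disk of zeros of $F$ through $(\la_1,0,0)$, the common value of $\Phi^u$ and $\Phi^s$ lies in $K^-_\la\cap K^+_\la$. The argument leading from \eqref{eq:curve} to \eqref{eq:hurwitz}, with $a=0$, shows that $z\equiv w\equiv0$ on this disk. So $F^{-1}(0)=\La\times\set{(0,0)}$ near $(\la_1,0,0)$, and $m$ is locally constant by Rouch\'e's theorem.
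\end{rmk}

\section{Persistence of hyperbolicity}\label{sec:hyp}

The proof below does not use \S\ref{sec:regular}. It adapts the familiar one-dimensional device of applying the Harnack inequality to multipliers.

\begin{proof}[Proof of Theorem \ref{theo:hyp}]
Using a chain of small disks, we may assume that $\La$ is a small disk. Fix $\la_1\in\La$, and a disk $\La'\Subset\La$ containing $\lo$ and $\la_1$. There is $\kappa\in(0,1]$ such that every holomorphic function $g$ on $\La'$ with $0<\abs{g}\leq1$ satisfies
\begin{equation}\label{eq:harnack}
\abs{g(\lo)}^{1/\kappa}\leq\abs{g(\la_1)}\leq\abs{g(\lo)}^{\kappa}.
\end{equation}
This is the Harnack inequality for $-\log\abs{g}$.

Since $J^*_\lo$ is a hyperbolic set, the stable and unstable manifolds of all saddles of $f_\lo$ have a common size $r$, and the angles between them are bounded from below. For each moving saddle $p$, choose normalized families $\psi^u_p$ and $\psi^s_p$ such that the vectors
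\[
e^u_p(\la)=\partial_z\psi^u_p(\la,0),\qquad e^s_p(\la)=\partial_z\psi^s_p(\la,0)
\]
have norm $r/4$ at $\lo$. By Lemma \ref{lem:koebe}, Proposition \ref{prop:limit} applies to any sequence of these families. Hence there is $\rho>0$ such that all the $\psi^u_p$ and $\psi^s_p$ are uniformly bounded on $\La'\times\dd_\rho$. Otherwise we could find $p_n$, $\la_n\in\La'$ and $z_n\to0$ with, say, $\psi^u_{p_n}(\la_n,z_n)\to\infty$, and no subsequence could converge near $\overline{\La'}\times\set{0}$.

The map $f_\la^{-1}$ preserves $K^-_\la$ and does not increase $G^+_\la$. By (G2), the maps $f_\la^{-n}\circ\psi^u_p$, $n\geq0$, are therefore uniformly bounded on $\La'\times\dd_\rho$ as well. The same goes for $f_\la^n\circ\psi^s_p$. The Cauchy estimates give a constant $M$ such that
\begin{equation}\label{eq:cauchy}
\norm{Df_\la^{-n}e^u_p(\la)}\leq M\quad\text{and}\quad\norm{Df_\la^{n}e^s_p(\la)}\leq M
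\end{equation}
for all $p$, all $n\geq0$ and all $\la\in\La'$. Now put
\[
g_{p,n}(\la)=M^{-2}\det\big(Df_\la^{-n}e^u_p(\la),\ e^s_{f^{-n}p}(\la)\big).
\]
The two vectors span the unstable and stable directions of the saddle $f^{-n}_\la(p(\la))$, so $0<\abs{g_{p,n}}\leq1$ on $\La'$. Hyperbolicity at $\lo$ gives constants $c,C>0$ and $\theta<1$ such that $\abs{g_{p,0}(\lo)}\geq c$ and $\abs{g_{p,n}(\lo)}\leq C\theta^n$. By \eqref{eq:harnack},
\[
\abs{g_{p,0}(\la_1)}\geq c^{1/\kappa}\quad\text{and}\quad\abs{g_{p,n}(\la_1)}\leq C^\kappa\theta^{\kappa n}.
\]
Together with \eqref{eq:cauchy}, the first inequality bounds from below the norms of $e^u_p(\la_1)$ and $e^s_p(\la_1)$, and the angle between them, independently of $p$. The second then shows that $Df_{\la_1}^{-n}$ contracts the unstable direction of every saddle of $f_{\la_1}$ by a factor $O(\theta^{\kappa n})$, uniformly. By symmetry, $Df_{\la_1}^n$ contracts the stable directions uniformly and exponentially.

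These estimates extend to the closure $J^*_{\la_1}$ of the saddles. Indeed, at any point of $J^*_{\la_1}$, a limit of the splittings at nearby saddles is a pair of transverse lines $E^u$, $E^s$. Under backward iteration the first is uniformly contracted and the second uniformly expanded, and under forward iteration the roles are exchanged. So $E^u$ and $E^s$ are the sets of vectors with bounded backward and forward orbit respectively. The splitting is thus well defined, invariant and continuous, and $J^*_{\la_1}$ is a hyperbolic set.
\end{proof}

\end{document}
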